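\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\newcommand{\Cell}{\operatorname{Cell}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tl}{\triangleleft}
\newcommand{\eps}{\epsilon}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\set}[1]{\{#1\}}

\title{Generators, relations and freeness for pasting diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Forest proved that the cells of a torsion-free complex form a strict
$\omega$-category which is free on its atoms. We determine, among all
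$\omega$-hypergraphs, those whose cells form a free $\omega$-category, on the
atoms or on any other generators: three conditions on the cells are necessary
and sufficient. Under the first two alone, we give a presentation of the
$\omega$-category of cells with a minimal set of relations. It applies when
Forest's segment and torsion axioms are both dropped, and it covers every parity
complex and every loop-free pasting scheme. For these two formalisms, the
torsion axiom was expected to be necessary for freeness. We show that this is
true up to dimension~$3$ and false from dimension~$4$ on, and we give the exact
replacement. Finally, we prove that deciding freeness on the atoms is
coNP-complete, even for parity complexes of dimension~$3$.
\end{abstract}

\tableofcontents

\section*{Introduction}

\paragraph*{Pasting diagrams}
A pasting diagram names a cell of a strict $\omega$-category by listing the
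generators which occur in it, without saying how they are composed. This is
legitimate when a composite exists and when any two composites are equal by the
axioms of $\omega$-categories. In dimension~$3$, either requirement can fail for
diagrams without loops. The following example is due to Forest and
Mimram~\cite{forest,forestmimram}. Take the diagram
\begin{equation}\label{eq:example}
\begin{tikzcd}[column sep=7em]
x \ar[r,bend left=75,"a_1"{name=a1}]
  \ar[r,"a_2"{description,name=a2}]
  \ar[r,bend right=75,"a_3"'{name=a3}]
& y \ar[r,bend left=75,"b_1"{name=b1}]
  \ar[r,"b_2"{description,name=b2}]
  \ar[r,bend right=75,"b_3"'{name=b3}]
& z
\ar[phantom,from=a1,to=a2,"\alpha\Downarrow\ \Downarrow\alpha'"]
\ar[phantom,from=a2,to=a3,"\beta\Downarrow\ \Downarrow\beta'"]
\ar[phantom,from=b1,to=b2,"\gamma\Downarrow\ \Downarrow\gamma'"]
\ar[phantom,from=b2,to=b3,"\delta\Downarrow\ \Downarrow\delta'"]
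\end{tikzcd}
\end{equation}
with two $3$-generators
$\Phi\colon\alpha *_0\delta\Rrightarrow\alpha' *_0\delta'$ and
$\Psi\colon\beta *_0\gamma\Rrightarrow\beta' *_0\gamma'$. They can be applied in
either order. But $\Phi$ lies above $\Psi$ on the left and below it on the right,
so the exchange law does not apply, and the two composites differ in the free
$\omega$-category. One says that $\Phi$ and $\Psi$ are \emph{in torsion}.

\paragraph*{Pasting diagram formalisms}
The shape of a diagram is recorded by an \emph{$\omega$-hypergraph}~$P$, and its
sub-pasting diagrams by a set $\Cell(P)$ of \emph{cells}. Each generator
determines an \emph{atom}. A formalism is a list of axioms on~$P$ meant to
guarantee the \emph{freeness property}: $\Cell(P)$ is an $\omega$-category freely
generated by the atoms. The above example shows that the axioms of parity
complexes~\cite{street91,street94} and of pasting schemes~\cite{johnson} do not
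guarantee it. Forest~\cite{forest} introduced \emph{torsion-free complexes},
defined by five axioms (T0) to~(T4), and proved that they have the freeness
property. They include Steiner's augmented directed complexes with loop-free
unital basis~\cite{steiner04}. The two substantial axioms are the segment
axiom~(T3) and the torsion axiom~(T4).

This leaves two questions. The first is to find exactly when $\Cell(P)$ is free.
For parity complexes and pasting schemes, Forest expected (T4) to be the
answer~\cite[Sections~3.2 and~3.3]{forest}. The second is to find the universal
property of $\Cell(P)$ when it is not free. We answer both.

\paragraph*{Outline and results}
In Section~\ref{sec:defs}, we recall the definitions and introduce three
conditions on an $\omega$-hypergraph. Condition~(F1) says that composable cells
do not overlap and have a composite. Condition~(F2) says that the ways of cutting
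a cell in two along codimension~$1$ are closed under union and intersection.
Condition~(F3) forbids \emph{torsion cells}, which have exactly two
decompositions, differing by the order of the two factors.

In Section~\ref{sec:main}, we prove the two main theorems. Under (F1) and~(F2),
the $\omega$-category $\Cell(P)$ is presented by its indecomposable, or
\emph{prime}, cells and by one commutation relation for each torsion cell.
Moreover, every presentation on these generators needs a relation for each
torsion cell (Theorem~\ref{thm:presentation}). Then, for an arbitrary
$\omega$-hypergraph, $\Cell(P)$ is a free $\omega$-category if and only if (F1),
(F2) and~(F3) hold (Theorem~\ref{thm:free}). This statement has no acyclicity,
globularity or finiteness hypothesis, and the generators need not be atoms.

In Section~\ref{sec:relating}, we apply this to the existing formalisms.
Conditions (F1) and~(F2) follow from Forest's first three axioms, and we then
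describe prime cells and torsion explicitly. It turns out that (T3) says exactly
that the primes are atoms. The exact torsion axiom, which we call
(T4$^\circ$), only forbids torsion along a $k$-cell when one of the two generators
has dimension $k+1$ (Theorem~\ref{thm:acyclic}). We obtain corrected forms of the
theorems of Street and Johnson, valid with no added axiom
(Corollary~\ref{coro:street}). Examples show that $\Cell(P)$ can be free
without~(T3), and free on the atoms without~(T4) (Section~\ref{ssec:examples}).
Finally, deciding the freeness property is coNP-complete, and so is recognizing
torsion-free complexes (Theorem~\ref{thm:conp}). Thus no axioms that can be
checked in polynomial time characterize the freeness property, unless
$\mathrm P=\mathrm{NP}$.

\paragraph*{Related works}
Forest's theorem is the closest earlier result. We recover it as a special case
and do not use it in our proofs. Campbell~\cite{campbell} restores Street's
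theorem by adding strong loop-freeness to the axioms. He also shows that the
cells of Street and of Steiner agree under a weak acyclicity hypothesis, which is
Proposition~\ref{prop:campbell} below. For a different notion of cell, called
molecules, sufficient conditions for freeness were given by
Steiner~\cite{steiner93} and by Hadzihasanovic and Kessler~\cite{hk,hadz}, who
analyse the layerings of a molecule. The idea of studying all the decompositions
of a cell together appears in the work of Campion~\cite{campion} and
Chanavat~\cite{chanavat} on $(\infty,n)$-categories; we only consider strict
categories. Computing with chains is Steiner's method~\cite{steiner04}. That the
generators of a free $\omega$-category are its indecomposable cells is
known~\cite{makkai,hmz}. The invariant used in Appendix~\ref{app:lattice} is
modelled on the order of access to a mutually exclusive resource in concurrency
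theory~\cite{fghmr}.

\paragraph*{Notations}
The letter $\eps$ ranges over $\set{-,+}$, and composites are written in
diagrammatic order. A \emph{chain} on a set is an element of the free abelian
group on it, and chains are ordered coefficientwise. We identify a finite subset
with the sum of its elements, so a chain \emph{is a set} when its coefficients are
$0$ or~$1$.

\section{Cells and their decompositions}\label{sec:defs}

This section fixes our conventions on strict categories
(Section~\ref{ssec:cats}), recalls cells and torsion-free complexes
from~\cite{forest} (Sections~\ref{ssec:cells} and~\ref{ssec:tfc}), and introduces
the new conditions (Section~\ref{ssec:conditions}).

\subsection{Strict categories}\label{ssec:cats}

\paragraph{Decompositions}
All $\omega$-categories are strict, and a cell is identified with its identities.
An $\omega$-category~$C$ thus has source and target operations $\partial^-_k$,
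$\partial^+_k$ and compositions $*_k$ for $k\ge0$. The \emph{dimension} of a
cell~$X$ is the least~$n$ with $\partial^-_nX=X$. An \emph{$n$-cell} is a cell of
dimension at most~$n$. The $n$-cells form a subcategory $C_{\le n}$, and we put
$C_{\le-1}=\emptyset$. For $k<l$, the exchange law gives
\begin{equation}\label{eq:xch}
Y *_k Z=(Y *_k\partial^-_lZ) *_l(\partial^+_lY *_kZ)
       =(\partial^-_lY *_kZ) *_l(Y *_k\partial^+_lZ).
\end{equation}
A \emph{decomposition of level~$k$} of~$X$ is a pair $(Y,Z)$ with $X=Y *_kZ$. It
is \emph{proper} when both factors have dimension $>k$. Otherwise, one factor is a
unit for $*_k$ and the other is~$X$. A cell is \emph{prime} when it has no proper
decomposition.

\paragraph{Freeness}
Let $G$ be a set of cells of~$C$, and $G_n$ the set of its elements of
dimension~$n$. An \emph{$n$-assignment} in an $\omega$-category~$D$ consists of a
functor $\varphi\colon C_{\le n-1}\to D$ and a function
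$\varphi\colon G_n\to D_{\le n}$ such that, if $n>0$,
$\partial^\eps_{n-1}\varphi(g)=\varphi(\partial^\eps_{n-1}g)$ for $g\in G_n$. We
say that $G$ \emph{freely generates}~$C$ when, for all~$n$, every $n$-assignment
extends uniquely to a functor $C_{\le n}\to D$. Equivalently, $C$ is free on a
polygraph whose generators are the elements of~$G$.

For $n\ge1$, a \emph{layering} of a cell $X$ of dimension~$n$ is an expression
\[
X=F_1[g_1] *_{n-1}\cdots *_{n-1}F_r[g_r]
\]
where $r\ge 1$, $g_i\in G_n$, and $F_i[g_i]$ is a composite of one occurrence of
$g_i$ with cells of dimension $<n$. We will use the following consequence of
Makkai's description of free extensions.

\begin{prop}[{\cite{makkai}, \cite[Appendix~B.3]{forest}}]\label{prop:makkai}
If $G$ freely generates~$C$, every cell $X$ of positive dimension has a layering.
Any two layerings of~$X$ are linked by a finite sequence of layerings of~$X$ in
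which the list $(g_1,\dots,g_r)$ changes, at each step, by at most a transposition
of two adjacent terms.
\end{prop}

\subsection{Hypergraphs and cells}\label{ssec:cells}

\paragraph{Hypergraphs}
An \emph{$\omega$-hypergraph} is a graded set $P=\bigsqcup_{n\ge0}P_n$ of
\emph{generators}, with finite subsets $u^-,u^+\subseteq P_{n-1}$ for each $n\ge1$
and $u\in P_n$. These subsets may be empty and may overlap. We define linear maps
on chains by $\dd^\eps u=u^\eps$ and $\dd=\dd^+-\dd^-$. For a finite
$S\subseteq P_n$, we put $S^\eps=\bigcup_{u\in S}u^\eps$,
$S^\mp=S^-\setminus S^+$ and $S^\pm=S^+\setminus S^-$.

For $S\subseteq P_n$ with $n\ge1$, let $\tl_S$ be the transitive closure of the
relation on~$S$ which relates $u$ to~$v$ when $u^+\cap v^-\neq\emptyset$. For
subsets $O,N$ of~$S$, we write $O\tl_SN$ when $u\tl_Sv$ for some $u\in O$ and
$v\in N$. A subset $I\subseteq S$ is \emph{initial} when $u\tl_Sv\in I$ implies
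$u\in I$. It is a \emph{segment} of~$S$ when $u\tl_Sv\tl_Sw$ and $u,w\in I$ imply
$v\in I$. Initial subsets and their complements are segments. If $I$ is a segment,
then $\tl_I$ is the restriction of $\tl_S$, and segments of~$I$ are segments
of~$S$.

\paragraph{Tables and cells}
A \emph{table} is a family $X=(X_{j,\eps})_{j\ge0}$, where $X_{j,\eps}$ is a chain
on~$P_j$ and is zero for large~$j$, such that
\[
\dd X_{j+1,\eps}=X_{j,+}-X_{j,-}\qquad\text{for all $j$ and $\eps$.}
\]
The table $\partial^\eps_kX$ has the entries of~$X$ in degrees $<k$, has
$X_{k,\eps}$ twice in degree~$k$, and is zero above. Tables form an
$\omega$-category with $Y *_kZ=Y+Z-\partial^+_kY$. We write $X^{>k}$ for the family
of entries of degree $>k$. If $X^{>n}=0$, we write $X_n$ for $X_{n,-}=X_{n,+}$.

A \emph{cell} of~$P$ is a table whose entries are sets, whose entries of
degree~$0$ are singletons, and such that
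\begin{equation}\label{eq:cell}
X_{j,-}+\dd^+X_{j+1,\eps}=X_{j,+}+\dd^-X_{j+1,\eps}
\quad\text{is a set, for all $j$ and $\eps$.}
\end{equation}
We write $\Cell(P)$ for the set of cells. This is the definition
of~\cite[Section~1.4]{forest}, which asks that $S=X_{j+1,\eps}$ be
\emph{fork-free} and \emph{move} $U=X_{j,-}$ to $V=X_{j,+}$. Indeed, the former
means that $\dd^-S$ and $\dd^+S$ are sets. The latter means that
$U=(V\cup S^-)\setminus S^+$ and $V=(U\cup S^+)\setminus S^-$, that is, that
$U\cup S^+$ and $V\cup S^-$ are disjoint unions and are equal. For a cell~$X$, we
put
\[
\inp_j(X)=X_{j,-}\setminus X_{j,+}=X_{j+1,\eps}^\mp,\qquad
\out_j(X)=X_{j,+}\setminus X_{j,-}=X_{j+1,\eps}^\pm .
\]
These two sets only depend on $X^{>j}$.

Street's composite of $k$-composable cells is defined like that of tables, with
unions in place of sums in degrees $>k$. We say that \emph{$\Cell(P)$ is free}
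when it is an $\omega$-category for these operations and is freely generated by
some set of cells.

\paragraph{Atoms}
The \emph{atom} $\langle u\rangle$ of $u\in P_n$ is the family which is empty
above degree~$n$ and is given by $\langle u\rangle_{n,\eps}=\set u$ and, for $j<n$,
by $\langle u\rangle_{j,-}=\langle u\rangle_{j+1,-}^\mp$ and
$\langle u\rangle_{j,+}=\langle u\rangle_{j+1,+}^\pm$. The generator $u$ is
\emph{relevant} when its atom is a cell. In that case,
$\inp_j\langle u\rangle=\langle u\rangle_{j,-}$ and
$\out_j\langle u\rangle=\langle u\rangle_{j,+}$ for $j<n$. We say that $P$ has the
\emph{freeness property} when all generators are relevant and $\Cell(P)$ is an
$\omega$-category freely generated by the atoms.

\subsection{Torsion-free complexes}\label{ssec:tfc}

Let $k\ge1$. Two cells $U,V$ of dimension $>k$ are \emph{in torsion} with respect
to a $k$-cell~$M$ when $\out_k(U)$ and $\inp_k(V)$ are disjoint subsets of $M_k$
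with
\[
\out_k(U)\tl_{M_k}\inp_k(V)\qquad\text{and}\qquad\inp_k(V)\tl_{M_k}\out_k(U).
\]
For atoms, this is Forest's notion. We call the torsion \emph{critical} when
$\min(\dim U,\dim V)=k+1$. A \emph{torsion-free
complex}~\cite[Section~1.7]{forest} is an $\omega$-hypergraph such that:
\begin{enumerate}[leftmargin=4em,itemsep=0pt]
\item[(T0)] $u^-$ and $u^+$ are non-empty for every $u$ of positive dimension;
\item[(T1)] $\tl_{P_n}$ is irreflexive for every $n\ge1$;
\item[(T2)] every generator is relevant;
\item[(T3)] if $u\in P_n$, $0<k<n$ and $M$ is a $k$-cell with
$\langle u\rangle_{k,\eps}\subseteq M_k$, then $\langle u\rangle_{k,\eps}$ is a
segment of~$M_k$;
\item[(T4)] no two atoms are in torsion.
\end{enumerate}
We will also consider the following weakening of the last axiom:
\begin{enumerate}[leftmargin=4em]
\item[(T4$^\circ$)] no two atoms are in critical torsion.
\end{enumerate}

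\subsection{Cuts and torsion cells}\label{ssec:conditions}

\paragraph{Cuts}
Let $n\ge1$, let $X$ be an $n$-cell and let $I\subseteq X_n$. We write $X[I]$ for
the family with the entries of~$X$ in degrees $<n-1$, with $X_{n-1,-}+\dd I$ twice
in degree $n-1$, and zero above. We call $I$ a \emph{cut} of~$X$ when $X[I]$ is a
cell. The sets $\emptyset$ and $X_n$ are cuts. When $n\ge2$, every cut satisfies
$\dd\dd I=0$, since $X[I]$ and $X[\emptyset]$ have the same entries in degree
$n-2$.

By~\eqref{eq:cell}, an element $z\in P_{n-1}$ lies in $u^+$ for at most one
$u\in X_n$, its \emph{producer}, and in $u^-$ for at most one $u\in X_n$, its
\emph{consumer}. If it has a consumer, then it belongs to $X_{n-1,-}$ or has a
producer, and not both. So the coefficient of~$z$ in $X_{n-1,-}+\dd I$ is at
most~$1$, and it is negative exactly when $z$ has a consumer in~$I$ and a producer
outside~$I$. Hence
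\begin{equation}\label{eq:initial}
X_{n-1,-}+\dd I\text{ is a set}\iff X_{n-1,-}+\dd I\ge0\iff
I\text{ is initial in }X_n.
\end{equation}
In particular, cuts are initial.

\paragraph{The three conditions}
We first consider the following conditions on~$P$:
\begin{enumerate}[leftmargin=4em,itemsep=0pt]
\item[(F1)] for all $k$-composable cells $Y,Z$, the table $Y+Z-\partial^+_kY$ is a
cell;
\item[(F2)] for all $n\ge1$, the cuts of each $n$-cell are closed under union and
intersection.
\end{enumerate}
Condition (F1) says that $Y^{>k}$ and $Z^{>k}$ are entrywise disjoint and that
Street's composite is a cell. It makes $\Cell(P)$ a sub-$\omega$-category of the
$\omega$-category of tables. Assuming it, we call $X$ a \emph{torsion cell} when it
has exactly two proper decompositions, counting all levels, and these have the
form
\begin{equation}\label{eq:torsion}
X=A *_kB=B' *_kA'\qquad\text{with}\quad A^{>k}=(A')^{>k},\quad B^{>k}=(B')^{>k}.
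\end{equation}
The last condition is then:
\begin{enumerate}[leftmargin=4em]
\item[(F3)] there is no torsion cell.
\end{enumerate}

\begin{example}
A directed cycle of length two does not satisfy~(F1). The
$\omega$-hypergraph~\eqref{eq:example} satisfies (F1) and (F2) by
Corollary~\ref{coro:acyclic}, and its cell with top entry $\set{\Phi,\Psi}$ is a
torsion cell. Finally, take $0$-generators $x,a,b,y$ and $1$-generators
\[
g\colon\set x\to\set{a,b},\qquad p\colon\set a\to\emptyset,\qquad
q\colon\set b\to\emptyset,\qquad h\colon\emptyset\to\set y.
\]
The cells of dimension~$1$ are $\set{g,p}\colon x\to b$,
$\set{g,q}\colon x\to a$, $\set{q,h}\colon b\to y$, $\set{p,h}\colon a\to y$ and
$\set{g,p,q,h}\colon x\to y$. So $\Cell(P)$ is a commutative square, which is not
free. Here (F1) and (F3) hold, and (F2) fails.
\end{example}

\section{The \texorpdfstring{$\omega$}{omega}-category of cells}\label{sec:main}

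We now prove the two main theorems. The key point is that, under (F1) and~(F2),
decompositions of different levels have a common refinement
(Section~\ref{ssec:refine}). The presentation follows from this
(Section~\ref{ssec:presentation}). We then characterize freeness
(Section~\ref{ssec:free}).

\subsection{Refining decompositions}\label{ssec:refine}

\paragraph{Cuts of arbitrary level}
A \emph{$k$-cut} of a cell~$X$ is a family $K=(K_{j,\eps})_{j>k}$ of subsets
$K_{j,\eps}\subseteq X_{j,\eps}$ such that
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\dd K_{j+1,\eps}=K_{j,+}-K_{j,-}$ for all $j>k$ and all $\eps$,
\item $\dd K_{k+1,-}=\dd K_{k+1,+}$,
\item $K_{k+1,-}$ is a cut of the $(k{+}1)$-cell $\partial^-_{k+1}X$.
\end{enumerate}
It is \emph{proper} when it is neither empty nor equal to $X^{>k}$. The
$(n{-}1)$-cuts of an $n$-cell are its cuts. Set operations on $k$-cuts are taken
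entrywise. These families classify decompositions:

\begin{lem}\label{lem:cuts}
Suppose that $P$ satisfies \textup{(F1)} and let $X$ be a cell.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item The map $(Y,Z)\mapsto Y^{>k}$ is a bijection from the decompositions of
level~$k$ of~$X$ to its $k$-cuts. Proper decompositions correspond to proper
$k$-cuts.
\item If $X=Y *_kZ$ and $l>k$, then $Y^{>l}$ and $Z^{>l}$ are $l$-cuts of~$X$.
Moreover, $Y_{l,\eps}$ is initial in $X_{l,\eps}$, with complement $Z_{l,\eps}$.
\end{enumerate}
\end{lem}
\begin{proof}
If $X=Y *_kZ$, then $Y^{>k}$ is a $k$-cut, because
$(\partial^-_{k+1}X)[Y_{k+1,-}]=\partial^+_kY$. Conversely, let $K$ be a $k$-cut
and let $W=(\partial^-_{k+1}X)[K_{k+1,-}]$. There is a unique pair of tables with
$X=Y *_kZ$ and $Y^{>k}=K$: the table $Y$ goes from $\partial^-_kX$ to~$W$, and $Z$
goes from $W$ to $\partial^+_kX$ with $Z^{>k}=X^{>k}\setminus K$. Their entries are
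sets, and singletons in degree~$0$. If $(j+1,\eps)\ne(k,+)$, then
\[
Y_{j,-}+\dd^+Y_{j+1,\eps}\le X_{j,-}+\dd^+X_{j+1,\eps},
\]
so the left-hand side is a set. In the remaining case it is a set because $W$ is a
cell. Hence $Y$ is a cell. The same argument with the other side
of~\eqref{eq:cell} applies to~$Z$. The claim on proper cuts is clear, which
proves~(i).

The first part of (ii) follows from~\eqref{eq:xch} and~(i). For the second, note
that $\partial^\eps_lX=\partial^\eps_lY *_k\partial^\eps_lZ$. Since $l-1\ge k$, it
follows that $Y_{l,\eps}$ is a cut of $\partial^\eps_lX$, so it is initial.
\end{proof}

\noindent Condition (F2), which only concerns the top level, extends to all levels:

\begin{lem}\label{lem:lattice}
If $P$ satisfies \textup{(F1)} and \textup{(F2)}, the $k$-cuts of a cell~$X$ are
closed under union and intersection.
\end{lem}
\begin{proof}
Fix $j>k$ and~$\eps$. Each element $z$ of the set~\eqref{eq:cell} has exactly one
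\emph{origin}, which is either its occurrence in $X_{j,-}$ or its producer in
$X_{j+1,\eps}$. Likewise, it has exactly one \emph{end}, which is either its
occurrence in $X_{j,+}$ or its consumer in $X_{j+1,\eps}$. Condition~(a) can be
written $K_{j,-}+\dd^+K_{j+1,\eps}=K_{j,+}+\dd^-K_{j+1,\eps}$. It thus says that
the origin of each~$z$ is in~$K$ if and only if its end is. This is preserved by
unions and intersections.

Now let $H$ be the union or the intersection of two $k$-cuts $K$ and~$L$. It
satisfies~(a), and it satisfies (c) by~(F2). By Lemma~\ref{lem:cuts}, $K_{k+2,-}$
and $L_{k+2,-}$ are cuts of $\partial^-_{k+2}X$, hence so is $H_{k+2,-}$. Thus
$\dd H_{k+1,+}-\dd H_{k+1,-}=\dd\dd H_{k+2,-}=0$, which is~(b).
\end{proof}

\paragraph{Common refinements}
We can now compare decompositions through associativity and exchange:

\begin{lem}\label{lem:refine}
Suppose that $P$ satisfies \textup{(F1)} and \textup{(F2)}, and let $X=Y *_kZ$ in
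$\Cell(P)$.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $X=Y' *_kZ'$ and $Y^{>k}\subseteq(Y')^{>k}$, there is a cell~$M$ with
$Y'=Y *_kM$ and $Z=M *_kZ'$.
\item If $X=A *_lB$ with $l>k$, there are cells $Y_1,Y_2,Z_1,Z_2$ with
\[
Y=Y_1 *_lY_2,\qquad Z=Z_1 *_lZ_2,\qquad A=Y_1 *_kZ_1,\qquad B=Y_2 *_kZ_2.
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (i), the family $Y^{>k}$ is a $k$-cut of~$Y'$, because $Y'$ and $X$ have the
same $k$-source. So $Y'=Y *_kM$ for some cell~$M$. Then $X=Y *_k(M *_kZ')$, and
$Z=M *_kZ'$ by Lemma~\ref{lem:cuts}(i).

For (ii), put $K=A^{>l}\cap Y^{>l}$ and $L=A^{>l}\cap Z^{>l}$. These are $l$-cuts
of~$X$ by Lemmas~\ref{lem:cuts} and~\ref{lem:lattice}. We claim that they are
$l$-cuts of $Y$ and $Z$ respectively. Only (c) has to be checked, namely that
\[
\bar Y=(\partial^-_{l+1}Y)[K_{l+1,-}]\qquad\text{and}\qquad
\bar Z=(\partial^-_{l+1}Z)[L_{l+1,-}]
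\]
are cells. The sets $K_{l+1,-}$ and $L_{l+1,-}$ are initial in $X_{l+1,-}$, hence
in $Y_{l+1,-}$ and $Z_{l+1,-}$ respectively. So $\bar Y_l$ and $\bar Z_l$ are sets
by~\eqref{eq:initial}.

The cell $W=(\partial^-_{l+1}X)[K_{l+1,-}]$ has $W_l=\bar Y_l+Z_{l,-}$, so
$\bar Y^{>k}\subseteq W^{>k}$. Since $\dd\dd K_{l+1,-}=0$, we have
$\dd\bar Y_l=\dd Y_{l,-}$. It follows that $\bar Y^{>k}$ satisfies (a) and~(b), and
that $(\partial^-_{k+1}W)[\bar Y_{k+1,-}]=\partial^+_kY$. So $\bar Y^{>k}$ is a
$k$-cut of~$W$. The associated left factor is~$\bar Y$, which is therefore a cell.
Similarly, the cell $W'=(\partial^-_{l+1}X)[L_{l+1,-}]$ has
$W'_l=Y_{l,-}+\bar Z_l$. So $(\partial^-_lY)^{>k}$ is a $k$-cut of~$W'$, and the
associated right factor is~$\bar Z$. This proves the claim.

We obtain $Y=Y_1 *_lY_2$ and $Z=Z_1 *_lZ_2$ with $Y_1^{>l}=K$ and $Z_1^{>l}=L$. By
the exchange law, $X=(Y_1 *_kZ_1) *_l(Y_2 *_kZ_2)$. The $l$-cut of this
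decomposition is $K\cup L=A^{>l}$, so the decomposition is $(A,B)$.
\end{proof}

\subsection{A presentation}\label{ssec:presentation}

\paragraph{Expressions and relations}
Suppose that $P$ satisfies~(F1). The \emph{size} of a cell~$X$ is the sequence
$(|X_{j,-}|+|X_{j,+}|)_{j\ge0}$. We compare two sizes at the largest index where
they differ, which gives a well-order. The factors of a proper decomposition
of~$X$ are strictly smaller than~$X$, and those of any decomposition are no larger.

Fix $n\ge0$. An \emph{$n$-expression} is a formal composite, well defined in
$\Cell(P)$, of primes of dimension~$n$ and of cells of dimension $<n$, under the
operations $*_k$ with $k<n$. By induction on the size, every $n$-cell is the value
of an $n$-expression. We take assignments with respect to the set of all primes.
An $n$-assignment $\varphi$ in~$D$ gives each $n$-expression~$t$ an \emph{image}
$\varphi(t)\in D_{\le n}$. Indeed, an induction on~$t$ shows that $\varphi(t)$ is
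defined and that, if $X$ is the value of~$t$,
\begin{equation}\label{eq:boundary}
\partial^\eps_k\varphi(t)=\varphi(\partial^\eps_kX)\qquad\text{for }k<n.
\end{equation}
A \emph{relation} is a pair of $n$-expressions with the same value, and $\varphi$
\emph{satisfies} it when the two have the same image. A set of relations is
\emph{complete in dimension~$n$} when every $n$-assignment which satisfies them
extends to a functor $\Cell(P)_{\le n}\to D$. The extension is then unique. A
\emph{presentation} of $\Cell(P)$ on its primes is a complete set of relations in
each dimension.

For each torsion cell~\eqref{eq:torsion} of dimension~$n$, choose any
$n$-expressions $t_A,t_B,t_{B'},t_{A'}$ of the four factors. We call
$(t_A *_kt_B,\ t_{B'} *_kt_{A'})$ its \emph{torsion relation}.

\paragraph{Splitting a torsion cell}
The following construction will show that these relations cannot be avoided.

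\begin{lem}\label{lem:double}
Suppose that $P$ satisfies \textup{(F1)} and let $X$ be a torsion cell of
dimension~$n$. There are an $n$-category~$D$ and a functor
$\pi\colon D\to\Cell(P)_{\le n}$ such that $X$ has two preimages, every other cell
has exactly one, and $\pi$ has no section.
\end{lem}
\begin{proof}
Let $D$ be $\Cell(P)_{\le n}$ with $X$ replaced by two copies $X^0,X^1$ of
dimension~$n$, having the same $k$-sources and $k$-targets as~$X$ for $k<n$. Let
$\pi$ be the projection. Consider $k$-composable $Y,Z\in D$. If one of them has
dimension $\le k$, their composite is the other. Otherwise, $(\pi Y,\pi Z)$ is a
proper decomposition of some cell. If this cell is not~$X$, we take it as the
composite. If it is~$X$, the composite is $X^0$ for the first decomposition
in~\eqref{eq:torsion} and $X^1$ for the second.

The axioms on sources, targets and units hold by construction. As $\pi$ commutes
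with the operations, the other axioms only need checking when both sides lie
over~$X$. In a composite $Y_1 *_kY_2 *_kY_3$ over~$X$, some factor is a unit, since
the two proper $k$-cuts of a torsion cell are not nested. So associativity follows
from the unit laws. Next, consider
\[
(Y_1 *_lY_2) *_k(Z_1 *_lZ_2)\qquad\text{and}\qquad
(Y_1 *_kZ_1) *_l(Y_2 *_kZ_2)
\]
over~$X$, with $k<l$. The two outer decompositions have different levels, so one is
not proper. If $Y_1 *_lY_2$ has dimension $\le k$, then so do $Y_1$ and~$Y_2$, and
both sides equal $Z_1 *_lZ_2$. If $Y_1 *_kZ_1$ has dimension $\le l$, then so do
$Y_1$ and~$Z_1$, and both sides equal $Y_2 *_kZ_2$. The two other cases are
symmetric. Hence $D$ is an $n$-category.

A section of~$\pi$ would fix $A,B,B',A'$. It would thus send $X$ both to $X^0$ and
to~$X^1$.
\end{proof}

\paragraph{The presentation theorem}
We can now prove the first main result.

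\begin{theo}\label{thm:presentation}
Let $P$ be an $\omega$-hypergraph which satisfies \textup{(F1)} and \textup{(F2)}.
The torsion relations form a presentation of the $\omega$-category $\Cell(P)$ on
its primes. Moreover, every presentation on the primes contains, for each torsion
cell~$X$, a relation whose two sides have value~$X$.
\end{theo}
\begin{proof}
Let $\varphi$ be an $n$-assignment which satisfies the torsion relations of
dimension~$n$. We show, by induction on the size of an $n$-cell~$X$, that all the
$n$-expressions with value~$X$ have the same image, which we denote $\varphi(X)$.
Together with~\eqref{eq:boundary}, this gives the required functor.

If $\dim X<n$, an expression of~$X$ only involves cells of dimension $<n$, on which
$\varphi$ is already a functor. So suppose that $\dim X=n$. If the outermost
composition of an expression of~$X$ is not proper, one factor is a unit, and its
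image is the corresponding unit of~$D$. Deleting this factor changes neither the
value nor the image. By repeating this, we reach either the single symbol~$X$, if
$X$ is prime, or an expression whose outermost composition is a proper
decomposition $X=Y *_kZ$. In the latter case, the image is
$\varphi(Y) *_k\varphi(Z)$ by induction. We must show that all the proper
decompositions of~$X$ \emph{agree}, in the sense that they give the same cell
of~$D$ in this way.

By induction, $\varphi$ preserves every decomposition of a cell smaller than~$X$.
Hence, by Lemma~\ref{lem:refine}(i) and associativity in~$D$, two proper
decompositions given by nested $k$-cuts agree. By Lemma~\ref{lem:refine}(ii) and
the exchange law in~$D$, two proper decompositions of different levels agree. So,
if two levels occur, all proper decompositions agree.

Suppose then that only one level~$k$ occurs, and let $K,L$ be proper $k$-cuts. If
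$K\cap L$ or $K\cup L$ is proper, then both $K$ and $L$ agree with it. Otherwise,
$K$ and $L$ are complementary in $X^{>k}$. A third proper $k$-cut is complementary
to neither of them, so it agrees with both. If there is no third one, then $X$ is a
torsion cell, and $K$ and $L$ agree by its torsion relation. This ends the
induction.

For the second statement, let $X$ be a torsion cell of dimension~$n$ and take $\pi$
from Lemma~\ref{lem:double}. Since $X$ is not prime, taking preimages under~$\pi$
defines an $n$-assignment in~$D$. The image of each expression lies over its value,
so this assignment satisfies every relation whose value is not~$X$. But it has no
extension, since an extension would be a section of~$\pi$.
\end{proof}

\subsection{Characterization of freeness}\label{ssec:free}

We are left to show that freeness forces the hypotheses of
Theorem~\ref{thm:presentation}. We start with the first one.

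\begin{lem}\label{lem:F1}
If $\Cell(P)$ is free, then $P$ satisfies \textup{(F1)}.
\end{lem}
\begin{proof}
In this proof, $*_k$ denotes Street's composition. As composites are cells, it is
enough to prove disjointness. Suppose that $Y,Z$ are $k$-composable and that
$R=Y_{j,\eps}\cap Z_{j,\eps}$ is non-empty for some $j>k$. By applying
$\partial^\eps_j$, we can assume that $Y$ and $Z$ are $j$-cells. If $k<j-1$, we
replace them with the two factors given by~\eqref{eq:xch} for $l=j-1$. So we can
assume that $k=j-1$.

Since $Y *_kZ$ is a cell, $\dd(Y_j\cup Z_j)=Z_{k,+}-Y_{k,-}=\dd Y_j+\dd Z_j$. Hence
$\dd R=0$. Let $E$ be the table of dimension~$j$ with $E_j=R$ and
$\partial^-_kE=\partial^+_kE=\partial^-_kY$. It is a cell, because
$Y_{k,-}+\dd^+R\le Y_{k,-}+\dd^+Y_j$. Moreover $E *_kE=E$, so a layering of~$E$ of
length~$r$ gives one of length~$2r$. This contradicts
Proposition~\ref{prop:makkai}.
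\end{proof}

\noindent The second hypothesis is necessary too:

\begin{lem}\label{lem:F2}
If $\Cell(P)$ is free, then $P$ satisfies \textup{(F2)}.
\end{lem}
\begin{proof}
See Appendix~\ref{app:lattice}.
\end{proof}

\noindent We deduce the second main result:

\begin{theo}\label{thm:free}
Let $P$ be any $\omega$-hypergraph. Then $\Cell(P)$ is a free $\omega$-category if
and only if $P$ satisfies \textup{(F1)}, \textup{(F2)} and \textup{(F3)}. In this
case, the set of primes is the only set which freely generates it. In particular,
$P$ has the freeness property if and only if it satisfies these three conditions,
every generator is relevant and every prime is an atom.
\end{theo}
\begin{proof}
If the three conditions hold, the presentation of Theorem~\ref{thm:presentation}
has no relation, so the primes freely generate $\Cell(P)$. Conversely, suppose that
a set $G$ freely generates $\Cell(P)$. Then (F1) and (F2) hold by
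Lemmas~\ref{lem:F1} and~\ref{lem:F2}. Suppose that there is a torsion cell of
dimension~$n$, and take $\pi$ from Lemma~\ref{lem:double}. A choice of preimages of
the elements of~$G_n$ extends the inclusion $\Cell(P)_{\le n-1}\to D$ to a functor
$s\colon\Cell(P)_{\le n}\to D$. By uniqueness of extensions, $\pi s$ is the
identity, which is impossible. So (F3) holds.

A prime is a composite of elements of~$G$, and a shortest such composite has a
single term. So $G$ contains the primes. Conversely, $0$-cells are prime, and an
element $g\in G$ of positive dimension has a layering by primes. This is also a
layering with respect to~$G$, so its list of generators is $(g)$ by
Proposition~\ref{prop:makkai}. Hence $g$ is prime.

For the last statement, suppose that all primes are atoms and that $u$ is relevant.
An expression of $\langle u\rangle$ involves a prime with top entry $\set u$, which
must be $\langle u\rangle$. So the primes are exactly the atoms of the relevant
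generators.
\end{proof}

\section{Relation to the existing formalisms}\label{sec:relating}

Under acyclicity, the previous results can be expressed with the relation~$\tl$
alone. We show that (F1) and (F2) are then automatic (Section~\ref{ssec:acyclic}),
and we describe primes and torsion (Sections~\ref{ssec:primes}
and~\ref{ssec:torsion}). We then treat parity complexes and pasting schemes
(Section~\ref{ssec:street}), give examples which are not torsion-free
(Section~\ref{ssec:examples}), and determine the complexity of the freeness
property (Section~\ref{ssec:complexity}).

\subsection{Acyclic complexes}\label{ssec:acyclic}

An \emph{acyclic complex} is an $\omega$-hypergraph which satisfies (T0) and~(T1),
and such that $\dd\dd=0$ and $|u^-|=|u^+|$ for $u\in P_1$. If $u$ is relevant, then
the definition of a cell, applied to $\langle u\rangle$, gives (T0) and the last
two conditions for~$u$. So every $\omega$-hypergraph satisfying (T1) and~(T2) is an
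acyclic complex. The next result is due to Campbell~\cite[Section~2]{campbell}, and
to Forest~\cite[Section~3.4]{forest} in the loop-free case. We include a short
proof.

\begin{prop}\label{prop:campbell}
In an acyclic complex, let $X$ be a table with non-negative entries, such that the
coefficients of $X_{0,-}$ sum to~$1$. Then $X$ is a cell.
\end{prop}
\begin{proof}
The coefficients of $X_{0,+}$ also sum to~$1$. We argue by induction on the
dimension~$n$ of~$X$, the case $n=0$ being clear. For $n>0$, the tables
$\partial^\eps_{n-1}X$ are cells. Fix $z\in P_{n-1}$. Let $I$ be the part of the
chain $X_n$ supported on the smallest initial subset of~$P_n$ which contains all
the $u$ with $z\in u^+$. No element occurs both in $\dd^-I$ and in $\dd^+(X_n-I)$.
So the chain
\[
W=X_{n-1,-}+\dd I=X_{n-1,+}-\dd(X_n-I)
\]
is non-negative. It is the entry of degree $n-1$ of a table of dimension $<n$ which
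satisfies the hypotheses, so it is a set. By~(T1), $z$ does not occur in $\dd^-I$.
Its coefficient in~$W$ is thus its coefficient in $X_{n-1,-}+\dd^+X_n$. As $z$ is
arbitrary, the latter chain is a set. By~(T0), so is~$X_n$.
\end{proof}

\begin{coro}\label{coro:acyclic}
An acyclic complex satisfies \textup{(F1)} and \textup{(F2)}. The $k$-cuts of a
cell~$X$ are the families $K\subseteq X^{>k}$ which satisfy \textup{(a)} and such
that $K_{k+1,-}$ is initial in $X_{k+1,-}$. In particular, they only depend on
$X^{>k}$.
\end{coro}
\begin{proof}
Proposition~\ref{prop:campbell} gives~(F1). Together with~\eqref{eq:initial}, it
shows that the cuts are the initial subsets, which gives~(F2). Condition (b)
follows from (a) since $\dd\dd=0$.
\end{proof}

Here is another consequence. Let $k\ge1$, let $U$ be a cell of dimension $>k$ and
let $M$ be a $k$-cell with $\inp_k(U)\subseteq M_k$. There is a unique table $A$
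with $A^{>k}=U^{>k}$ and $\partial^-_kA=M$. It is a cell, since
$A_{k,+}=M_k-\inp_k(U)+\out_k(U)\ge0$. We call it the \emph{instance of~$U$ with
source~$M$}. When $\out_k(U)\subseteq M_k$, we define dually the \emph{instance
of~$U$ with target~$M$}.

\subsection{Primes and the segment axiom}\label{ssec:primes}

In this section and the next one, $P$ is an acyclic complex. Its primes can be
recognized directly:

\begin{lem}\label{lem:primes}
A cell $X$ of dimension~$n$ is prime if and only if $|X_n|=1$ and, for $0<j<n$, the
set $\inp_j(X)$ contains all the minimal and all the maximal elements of $X_{j,-}$
for $\tl_{X_{j,-}}$.
\end{lem}
\begin{proof}
If $|X_n|>1$, a minimal element of $X_n$ forms a proper cut. Suppose that $0<j<n$
and that a minimal element $w$ of $X_{j,-}$ is not in $\inp_j(X)$. Then
$w\in X_{j,+}$, and the family with $K_{j,-}=K_{j,+}=\set w$ and empty entries above
is a proper $(j{-}1)$-cut. If $w$ is maximal instead, the complementary family is
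one.

Conversely, let $X=Y *_kZ$ be a proper decomposition with $k$ as large as possible.
If $k=n-1$, then $|X_n|>1$. Otherwise, put $j=k+1$. By~\eqref{eq:xch}, one of the
factors has dimension~$j$. Its top entry is a non-empty subset of
$X_{j,-}\cap X_{j,+}$, which is initial in $X_{j,-}$ or has an initial complement.
So it contains a minimal or a maximal element of $X_{j,-}$, and this element is not
in $\inp_j(X)$.
\end{proof}

\noindent Next, we extract a prime from a cell by removing whiskers:

\begin{lem}\label{lem:core}
Let $k\ge1$ and let $A$ be a cell of dimension $>k$ with no proper decomposition of
level $\ge k$. There is a prime~$U$ such that $U^{>k}=A^{>k}$ and $U_{k,\eps}$ is a
segment of $A_{k,\eps}$ for both~$\eps$.
\end{lem}
\begin{proof}
We argue by induction on the size of~$A$. If $A$ is prime, we take $U=A$. Otherwise
it has a proper decomposition of level $l<k$. By~\eqref{eq:xch}, one factor has
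dimension $\le k$, so the other factor $A_1$ satisfies $A_1^{>k}=A^{>k}$. By
Corollary~\ref{coro:acyclic}, $A_1$ has no proper decomposition of level $\ge k$.
By Lemma~\ref{lem:cuts}(ii), $(A_1)_{k,\eps}$ is a segment of $A_{k,\eps}$. We
conclude by applying the induction hypothesis to~$A_1$.
\end{proof}

\noindent This identifies the role of the segment axiom:

\begin{prop}\label{prop:segment}
If \textup{(T3)} holds for the sign $\eps=-$, the primes are exactly the atoms of
the relevant generators. Conversely, if \textup{(T2)} holds and every prime is an
atom, then \textup{(T3)} holds.
\end{prop}
\begin{proof}
The atom of a relevant generator is always prime, by Lemma~\ref{lem:primes}.
Suppose (T3) for $\eps=-$, and let $X$ be a prime of dimension~$n$ with
$X_n=\set u$. We show by downward induction that
$X_{j,\eps}=\langle u\rangle_{j,\eps}$ for $j<n$. The induction hypothesis gives
$\inp_j(X)=\langle u\rangle_{j,-}$ and $\out_j(X)=\langle u\rangle_{j,+}$, so it is
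enough to prove that $X_{j,-}\cap X_{j,+}=\emptyset$. If $j>0$, then $\inp_j(X)$ is
a segment of $X_{j,-}$ containing its minimal and maximal elements, so it is all of
$X_{j,-}$. If $j=0$, the equality $X_{0,-}=X_{0,+}$ would make $X$ composable with
itself, contradicting~(F1).

For the converse, let $u,k,M$ be as in~(T3), say with $\eps=-$. Let $A$ be the
instance of $\langle u\rangle$ with source~$M$. Like $\langle u\rangle$, it has no
proper decomposition of level $\ge k$. The prime given by Lemma~\ref{lem:core} has
top entry $\set u$, so it is $\langle u\rangle$. Hence $\langle u\rangle_{k,-}$ is a
segment of~$M_k$. The case $\eps=+$ is dual.
\end{proof}

\subsection{Torsion cells and the torsion axiom}\label{ssec:torsion}

We first determine when the exchange law can swap two independent factors.

\begin{lem}\label{lem:swap}
Let $X=A *_kB$ with $k\ge1$. Put $M=\partial^+_kA$, $O=\out_k(A)$ and
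$N=\inp_k(B)$, and suppose that $O\cap N=\emptyset$. Then $B^{>k}$ is a $k$-cut
of~$X$. Moreover,
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $X$ has a $(k{-}1)$-cut $K$ with $K^{>k}=A^{>k}$ if and only if
$N\tl_{M_k}O$ does not hold;
\item $X$ has a $(k{-}1)$-cut $K$ with $K^{>k}=B^{>k}$ if and only if
$O\tl_{M_k}N$ does not hold.
\end{enumerate}
\end{lem}
\begin{proof}
We have $X_{k,-}=M_k-O+\inp_k(A)$ and $X_{k,+}=M_k-N+\out_k(B)$. In particular
$N\subseteq X_{k,-}$, so $X_{k,-}+\dd B_{k+1,-}\ge0$. By~\eqref{eq:initial} and
Corollary~\ref{coro:acyclic}, $B^{>k}$ is a $k$-cut.

Suppose that $X=Y *_{k-1}Z$ with $Y^{>k}=A^{>k}$. By~\eqref{eq:xch} and
Lemma~\ref{lem:cuts}(i), we have $M=\partial^+_kY *_{k-1}\partial^-_kZ$. So
$Y_{k,+}$ is an initial subset of~$M_k$ which contains~$O$, and its complement
$Z_{k,-}$ contains~$N$. This excludes $N\tl_{M_k}O$. Conversely, if $N\tl_{M_k}O$
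does not hold, the smallest initial subset $I$ of $M_k$ containing~$O$ is disjoint
from~$N$. Put
\[
K^{>k}=A^{>k},\qquad K_{k,+}=I,\qquad K_{k,-}=I-O+\inp_k(A).
\]
Then $K\subseteq X^{>k-1}$ and (a) holds. Moreover,
$X_{k-1,-}+\dd K_{k,-}=M_{k-1,-}+\dd I\ge0$, so $K_{k,-}$ is initial. Hence $K$ is
a $(k{-}1)$-cut, which proves~(i).

The proof of (ii) is similar. If $Y^{>k}=B^{>k}$, then
$M=\partial^-_kY *_{k-1}\partial^+_kZ$, which excludes $O\tl_{M_k}N$. Conversely,
one takes for $I$ the smallest initial subset of $M_k$ containing~$N$, and puts
$K^{>k}=B^{>k}$, $K_{k,-}=I$ and $K_{k,+}=I-N+\out_k(B)$.
\end{proof}

\noindent We can now relate torsion cells to torsion in the sense of
Section~\ref{ssec:tfc}:

\begin{prop}\label{prop:torsion}
An acyclic complex has a torsion cell if and only if two of its primes are in
critical torsion.
\end{prop}
\begin{proof}
Let $X$ be a torsion cell as in~\eqref{eq:torsion}, and define $M,O,N$ as in
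Lemma~\ref{lem:swap}. We have $N=\inp_k(B')\subseteq X_{k,-}=A_{k,-}$, so
$O\cap N=\emptyset$. This forces $k\ge1$: by~(F1), a cell of positive dimension has
distinct $0$-source and $0$-target, so $k=0$ would give $O=N=M_0$. Since $X$ has no
proper $(k{-}1)$-cut, Lemma~\ref{lem:swap} gives $O\tl_{M_k}N$ and $N\tl_{M_k}O$.
Since it has no proper $(k{+}1)$-cut, \eqref{eq:xch} gives
$\min(\dim A,\dim B)=k+1$. Finally, a proper decomposition of level $\ge k$ of $A$
or~$B$ would induce, by associativity or exchange, a third proper decomposition
of~$X$. So Lemma~\ref{lem:core} applies to $A$ and~$B$, and the two resulting primes
are in critical torsion with respect to~$M$.

Conversely, let $U,V$ be primes in critical torsion with respect to a
$k$-cell~$M$, and choose such an $M$ of least size. Let $A$ be the instance of~$U$
with target~$M$, let $B$ be the instance of~$V$ with source~$M$, and put
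$X=A *_kB$. Neither $A$ nor $B$ has a proper decomposition of level $\ge k$. We list
the proper decompositions of~$X$ according to their level~$l$.

\emph{Case $l=k$.} Both $A^{>k}$ and $B^{>k}$ are $k$-cuts of~$X$, by
Lemma~\ref{lem:swap}. By Lemma~\ref{lem:lattice} and
Corollary~\ref{coro:acyclic}, any $k$-cut of~$X$ meets them in $k$-cuts of $A$ and
of~$B$, which are not proper. So $A^{>k}$ and $B^{>k}$ are the only proper
$k$-cuts.

\emph{Case $l>k$.} By Lemma~\ref{lem:refine}(ii), an $l$-cut of~$X$ is the union of
an $l$-cut of~$A$ and an $l$-cut of~$B$, neither of which is proper. As the torsion
is critical, $A^{>l}$ or $B^{>l}$ is empty. So this union is not proper.

\emph{Case $l<k$.} Suppose that $X=Y *_lZ$ is proper. Then $Y^{>k-1}$ is a
$(k{-}1)$-cut, so the $k$-cut $Y^{>k}$ is neither $A^{>k}$ nor $B^{>k}$, by
Lemma~\ref{lem:swap}. By the first case, $Y$ or $Z$ has dimension $\le k$. Say it
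is~$Z$, the other case being symmetric. Lemma~\ref{lem:refine}(ii) gives
$Y=Y_1 *_kY_2$ with $A=Y_1 *_lZ$ and $B=Y_2 *_lZ$. So $M=M' *_lZ$, where
$M'=\partial^+_kY_1=\partial^-_kY_2$. The set $M'_k$ contains
$\out_k(Y_1)=\out_k(U)$ and $\inp_k(Y_2)=\inp_k(V)$, and it is a segment of $M_k$ by
Lemma~\ref{lem:cuts}(ii). Thus $U$ and $V$ are in torsion with respect to~$M'$. But
the decomposition $M=M' *_lZ$ is proper, so $M'$ is smaller than~$M$, a
contradiction.

Hence $X$ is a torsion cell.
\end{proof}

\noindent We obtain the following extension of Forest's theorem:

\begin{theo}\label{thm:acyclic}
Let $P$ be an acyclic complex, for instance an $\omega$-hypergraph which satisfies
\textup{(T0)}, \textup{(T1)} and \textup{(T2)}. Then:
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item $\Cell(P)$ is an $\omega$-category, presented by the primes described in
Lemma~\ref{lem:primes} and by the torsion relations;
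\item $\Cell(P)$ is free if and only if no two primes are in critical torsion;
\item $P$ has the freeness property if and only if it satisfies \textup{(T2)},
\textup{(T3)} and \textup{(T4$^\circ$)}.
\end{enumerate}
\end{theo}
\begin{proof}
By Corollary~\ref{coro:acyclic}, (F1) and (F2) hold. So (i) is
Theorem~\ref{thm:presentation}, and (ii) follows from Theorem~\ref{thm:free} and
Proposition~\ref{prop:torsion}. Then (iii) follows from (ii),
Theorem~\ref{thm:free} and Proposition~\ref{prop:segment}.
\end{proof}

\subsection{Parity complexes and pasting schemes}\label{ssec:street}

We use the definitions of~\cite[Sections~1.4 and~1.5]{forest}, and we write $\tl$
for the relations $\tl_{P_n}$. A \emph{parity complex} is an $\omega$-hypergraph
which satisfies (T0), (T1) and the following, for all $u\in P_n$ with $n\ge1$:
\begin{enumerate}[leftmargin=4em,itemsep=0pt]
\item[(P1)] if $n\ge2$, then $u^{--}\cup u^{++}=u^{-+}\cup u^{+-}$;
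\item[(P2)] $u^-$ and $u^+$ are singletons if $n=1$, and fork-free if $n\ge2$;
\item[(P3)] no element of $u^-$ is related by $\tl$, in either direction, to an
element of $u^+$;
\item[(P4)] for $0<k<n$, the set $S=\langle u\rangle_{k,-}$ is \emph{tight}: if
$v\tl w$ and $w\in S$, then $v^-\cap S^\pm=\emptyset$.
\end{enumerate}
The freeness theorems of Street and Johnson can now be corrected without adding any
axiom:

\begin{coro}\label{coro:street}
The $\omega$-category of a parity complex, or of a loop-free pasting scheme, is
presented by the atoms of the relevant generators and by the torsion relations. It
is free if and only if no two of these atoms are in critical torsion.
\end{coro}
\begin{proof}
In a parity complex, (P2) gives $\dd\dd u=(u^{++}+u^{--})-(u^{+-}+u^{-+})$. Both
sums are disjoint unions by~(P3), so $\dd\dd u=0$ by~(P1). Hence a parity complex
is an acyclic complex. A tight subset of a fork-free set is a segment of
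it~\cite[Proposition~1.4]{street94}, so (T3) holds for $\eps=-$.
By~\cite[Section~3.3]{forest}, a loop-free pasting scheme $P$ satisfies (T0)
to~(T3), and its $\omega$-category is isomorphic to $\Cell(P)$ by an isomorphism
which preserves atoms. In both cases, we conclude by
Proposition~\ref{prop:segment} and Theorem~\ref{thm:acyclic}.
\end{proof}

\subsection{Free complexes which are not torsion-free}\label{ssec:examples}

\paragraph{Low dimensions}
Suppose that (T1) and (T2) hold. Then the $1$-cells are the paths of an acyclic
graph, and the sets $\langle u\rangle_{1,\eps}$ are paths. A subpath of a path is a
segment, and of two disjoint subpaths, one lies entirely before the other. So (T3)
and (T4) always hold for $k=1$. It follows that $P$ has the freeness property if it
has dimension at most~$2$. If it has dimension at most~$3$, then (T4) is equivalent
to (T4$^\circ$), and so it is necessary for the freeness property.

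\paragraph{Freeness without the torsion axiom}
For $p,q\ge3$, we define an $\omega$-hypergraph $P(p,q)$ whose generators of
dimension $\le2$ are those of~\eqref{eq:example}. For $\xi\in\set{\alpha,\delta}$,
put $\xi_2=\xi$ and $\xi'_2=\xi'$, and for $2<j<p$ add two $j$-generators
$\xi_j,\xi'_j$, both with source $\set{\xi_{j-1}}$ and target $\set{\xi'_{j-1}}$.
Do the same for $\xi\in\set{\beta,\gamma}$ and $2<j<q$. Finally, add
\[
\Phi\colon\set{\alpha_{p-1},\delta_{p-1}}\to\set{\alpha'_{p-1},\delta'_{p-1}},
\qquad
\Psi\colon\set{\beta_{q-1},\gamma_{q-1}}\to\set{\beta'_{q-1},\gamma'_{q-1}}
\]
in dimensions $p$ and~$q$. The example of the introduction is $P(3,3)$.

\begin{prop}\label{prop:family}
For all $p,q\ge3$, $P(p,q)$ is a parity complex and a loop-free pasting scheme
which does not satisfy \textup{(T4)}. It has the freeness property if and only if
$p\ge4$ and $q\ge4$.
\end{prop}
\begin{proof}
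Each generator other than $\Phi,\Psi$ is a globe, and the source and target of
$\Phi$ and $\Psi$ are $0$-composites of two globes. This gives (T0), (T2) and~(P2).
It also gives $u^{-\eps}=u^{+\eps}$ in dimensions $\ge2$, hence~(P1). The relation
$\tl$ is empty in dimensions $\ge3$, where sources are unprimed and targets are
primed. In lower dimensions, it only relates the $a_i$ to the $b_j$, then
$\alpha,\alpha'$ to $\beta,\beta'$, and $\gamma,\gamma'$ to $\delta,\delta'$. This
gives (T1) and~(P3). It also shows that there is no chain $u\tl v\tl w$. So all
subsets are segments and are tight, which gives (T3) and~(P4).

As for the axioms of pasting schemes~\cite[Section~1.5]{forest}, no two faces of a
generator are related by~$\tl$, so Johnson's relations are
$\mathrm B(u)=\set u\cup u^-$ and $\mathrm E(u)=\set u\cup u^+$. His globularity
axiom then follows from $u^{-\eps}=u^{+\eps}$, the absence of direct loops
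from~(T1), and his segment axiom from the above. The iterated sources and targets
of the closure of~$u$ are the closures of the sets $\langle u\rangle_{j,\eps}$, so
that this closure is well-formed. The last axiom reduces to the fact that a
fork-free set containing $u^-$ does not meet~$u^+$. This holds because each element
of $u^+$ is parallel to an element of~$u^-$.

Since there is no chain $u\tl v\tl w$, a torsion between atoms requires $k=2$, and
requires both sets $\out_2$ and $\inp_2$ to have two elements. So it only involves
$\Phi$ and~$\Psi$. It involves both, because the $2$-source and the $2$-target of
either one cannot lie in the same fork-free set. Conversely, $\langle\Phi\rangle$
and $\langle\Psi\rangle$ are in torsion with respect to the $2$-cell with top entry
$\set{\alpha',\beta,\gamma,\delta'}$. So (T4) fails, and (T4$^\circ$) holds exactly
when $\min(p,q)>3$. We conclude by Theorem~\ref{thm:acyclic}.
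\end{proof}

Thus $P(4,4)$ shows that (T4) is not the minimal axiom to add to parity complexes
or to pasting schemes. On the other hand, $P(3,4)$ shows that (T4$^\circ$) cannot be
restricted to pairs of generators which both have dimension $k+1$.

\paragraph{Freeness without the segment axiom}
Consider the example which motivates (T3) in~\cite[Section~1.7]{forest}. Up to
renaming, it has $1$-generators
\[
a,a',c\colon x\to y,\qquad f,f'\colon y\to z,\qquad b\colon y\to w,\qquad
b'\colon x\to w,\qquad e\colon z\to w,
\]
it has $2$-generators
\[
\alpha_1,\alpha'_1\colon a\Rightarrow a',\qquad
\alpha_2\colon a'b\Rightarrow b',\qquad
\alpha_3\colon b'\Rightarrow cfe,\qquad
\alpha_4,\alpha'_4\colon f\Rightarrow f',
\]
and it has one $3$-generator, from $\set{\alpha_1,\alpha_4}$ to
$\set{\alpha'_1,\alpha'_4}$. It satisfies (T0) to~(T2), but not~(T3). By
Lemma~\ref{lem:primes}, it has exactly one prime $X$ which is not an atom. This
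prime has dimension~$3$, with $X_{2,-}=\set{\alpha_1,\alpha_2,\alpha_3,\alpha_4}$,
$X_{1,-}=\set{a,b}$ and $X_{1,+}=\set{c,f',e}$. There is no torsion between primes
for $k=1$, since the sets involved are paths. There is none for $k=2$, since
$\alpha_1$ and $\alpha'_1$ do not lie in a common fork-free set. By
Theorem~\ref{thm:acyclic}, $\Cell(P)$ is freely generated by the atoms together
with~$X$.

\subsection{Complexity of the freeness property}\label{ssec:complexity}

Like (T3) and~(T4), our conditions quantify over cells. Forest also gave stronger
axioms which avoid this~\cite[Section~1.7]{forest}. The next result shows that
axioms checkable in polynomial time cannot be exact, unless $\mathrm P=\mathrm{NP}$.
A finite $\omega$-hypergraph is given by listing $P_0,\dots,P_N$ and the
sets~$u^\eps$.

\begin{theo}\label{thm:conp}
Deciding whether a finite $\omega$-hypergraph has the freeness property is
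coNP-complete. So is deciding whether it is a torsion-free complex. Both problems
remain coNP-hard for parity complexes of dimension~$3$ which satisfy \textup{(T0)}
to \textup{(T3)}.
\end{theo}
\begin{proof}
See Appendix~\ref{app:conp}.
\end{proof}

\appendix

\section{Details on the necessity of (F2)}\label{app:lattice}

This section proves Lemma~\ref{lem:F2}. If (F2) fails, we find two generators that
can never be present at the same cut. The order in which they appear is invariant
under exchange, and this leads to a contradiction.

\begin{proof}[Proof of Lemma~\ref{lem:F2}]
Let $G$ freely generate $\Cell(P)$, so that (F1) holds by Lemma~\ref{lem:F1}. Let
$X$ be a cell of dimension $n\ge1$, let $I,J$ be cuts of~$X$, and let $K$ be
$I\cap J$ or $I\cup J$. We must show that $X[K]$ is a cell.

\medskip\noindent\emph{Step~1: blocks.} Given a layering of~$X$ with generators
$g_1,\dots,g_r$, the top entries $(g_i)_n$ are non-empty and partition~$X_n$
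by~(F1). We call them \emph{blocks}. By Proposition~\ref{prop:makkai}, only their
order depends on the layering. For $0\le i\le r$, the union $I_i$ of the first $i$
blocks is a cut. Conversely, every cut is one of the $I_i$ for some layering. For a
proper cut, this is seen by concatenating layerings of the two factors given by
Lemma~\ref{lem:cuts}. So $I$, $J$ and $K$ are unions of blocks.

\medskip\noindent\emph{Step~2: reduction to two generators.} For an initial subset
$H$ of~$X_n$, let $W(H)$ be the set $X_{n-1,-}+\dd H$. We say that its elements are
\emph{present} at~$H$. The set $K$ is initial. Since
\[
W(I\cap J)+W(I\cup J)=W(I)+W(J),
\]
every element present at~$K$ is present at $I$ or at~$J$. Each block $S$ is the top
entry of a cell. So, if $n=1$, the coefficients of $\dd S$ sum to zero, the set
$W(K)$ is a singleton, and we are done. If $n\ge2$, then $\dd\dd S=0$, so $X[K]$ is
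a table, and it remains to show that $X_{n-2,-}+\dd^+W(K)$ is a set. For
$a\in W(K)$, the set $a^+$ is disjoint from $X_{n-2,-}$, because $X[I]$ and $X[J]$
are cells. So suppose, for a contradiction, that there are distinct $a,b\in W(K)$
with $a^+\cap b^+\ne\emptyset$. They are never both present at a cut. We can
therefore assume that $a$ is present at~$I$ and that $b$ is present at~$J$.

\medskip\noindent\emph{Step~3: an invariant of layerings.} Fix a layering. For
$z\in\set{a,b}$, let $p(z)$ be the position of the block of the producer of~$z$,
or~$0$ if there is no producer. Let $c(z)$ be the position of the block of its
consumer, or $r+1$ if there is no consumer. The producer and the consumer do not
lie in the same block, since $z$ is present at a union of blocks. As the sets $I_i$
are initial, we get $p(z)<c(z)$. Moreover, $z$ is present at $I_i$ exactly when
$p(z)\le i<c(z)$. These two intervals are disjoint, so exactly one of
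\[
p(a)<c(a)\le p(b)<c(b)\qquad\text{and}\qquad p(b)<c(b)\le p(a)<c(a)
\]
holds. Suppose that the first holds for one layering and the second for another.
Then $a$ and $b$ both have a producer and a consumer. In the first layering, the
block producing~$a$ comes at least two places before the block consuming~$b$. In the
second, it does not come before it. So the two layerings do not differ by a
transposition of adjacent terms. By Proposition~\ref{prop:makkai}, the same
alternative holds for all layerings. By symmetry, we assume that it is the first.

\medskip\noindent\emph{Step~4: conclusion.} Take a layering with $I=I_i$. Then
$i<c(a)\le p(b)$, so $b$ has a producer outside~$I$. Hence $b$ is not present at
$I\cap J$. Take a layering with $J=I_j$. Then $c(a)\le p(b)\le j$, so $a$ has a
consumer in~$J$. Hence $a$ is not present at $I\cup J$. For either choice of~$K$,
this contradicts $a,b\in W(K)$.
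\end{proof}

\section{Details on the complexity}\label{app:conp}

This section proves Theorem~\ref{thm:conp}. We first give certificates of failure,
and then a reduction from satisfiability.

\subsection{Membership in coNP}

Cells have polynomial size and are recognized in polynomial time. So a failure of
one of the axioms (T0) to~(T4) has a polynomial certificate.

For the freeness property, we do not assume acyclicity. Let (S) be the condition
that every cell of positive dimension has a cut with one element. It follows from
the freeness property, by taking the first factor of a layering. Suppose that (T2),
(F1), (F2) and (S) hold. We describe a polynomial procedure which decides whether a
given cell is prime and whether it is a torsion cell.

Let $M$ be an $n$-cell and let $I\subsetneq J$ be cuts of~$M$. By applying (S) to
the middle factor given by Lemma~\ref{lem:refine}(i), we find $v\in J\setminus I$
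such that $I\cup\set v$ is a cut. For $w\in M_n$, let $J_w$ be the largest cut which
does not contain~$w$; it exists by~(F2). By the previous remark, $J_w$ is computed
by starting from~$\emptyset$ and adding, one at a time and as long as possible,
elements other than~$w$ which keep the set a cut. By (F2) again, a subset $I$ of
$M_n$ is a cut if and only if $I\subseteq J_w$ for all $w\notin I$. This is a list
of implications of the form $v\in I\Rightarrow w\in I$.

Now consider the $k$-cuts of a cell~$X$. Condition~(c) is such a list of
implications. So is~(a), by the proof of Lemma~\ref{lem:lattice}. Condition~(b) is
automatic, since (T2) gives $\dd\dd=0$. So the $k$-cuts are the sets of vertices
closed under the arrows of a directed graph, which we compute in polynomial time.
The cell $X$ is prime when this graph is strongly connected for every $k<\dim X$. It
is a torsion cell when this holds for all such~$k$ but one, for which the graph is
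the disjoint union of two strongly connected graphs.

For an arbitrary finite~$P$, we accept the following certificates: a
counter-example to (T2), (F1), (F2) or~(S); or a cell that the procedure declares
to be a torsion cell, or to be a prime other than an atom. The procedure runs in
polynomial time on all inputs, and it is correct when there is no certificate of
the first kind. By Theorem~\ref{thm:free}, a certificate exists exactly when $P$
does not have the freeness property.

\subsection{Hardness}

Consider a formula in conjunctive normal form with $m\ge1$ variables and $r\ge1$
clauses. We encode it as a tiling problem in the usual way, and we insert this
problem between $\alpha$ and $\beta$ in~\eqref{eq:example}.

\paragraph{The tiles}
Take $0$-generators $(i,j)$ for $0\le i\le m$ and $0\le j\le r$. For
$s,t\in\set{0,1}$, take $1$-generators
\[
h^t_{i,j}\colon(i-1,j)\to(i,j)\quad(i\ge1),\qquad
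w^s_{i,j}\colon(i,j-1)\to(i,j)\quad(j\ge1),
\]
where, for $j\in\set{0,r}$, we identify $h^0_{i,j}$ and $h^1_{i,j}$ and write
$h_{i,j}$. For $i,j\ge1$ and $s,t\in\set{0,1}$, take a $2$-generator, or
\emph{tile},
\[
\set{h^t_{i,j-1},\,w^{s'}_{i,j}}\Rightarrow\set{w^s_{i-1,j},\,h^t_{i,j}},
\]
where $s'=1$ if $s=1$ or if giving the value~$t$ to the variable~$i$ satisfies the
clause~$j$, and $s'=0$ otherwise. Consider the two paths
\[
\lambda=h_{1,0}\cdots h_{m,0}\,w^1_{m,1}\cdots w^1_{m,r},\qquad
\mu=w^0_{0,1}\cdots w^0_{0,r}\,h_{1,r}\cdots h_{m,r}.
\]

\begin{lem}\label{lem:tiles}
The formula is satisfiable if and only if there is a set $T$ of tiles with
$\dd T=\mu-\lambda$. Such a set has exactly one tile in each square of the grid.
\end{lem}
\begin{proof}
After forgetting superscripts, such a set becomes a chain of squares with the same
boundary as the sum of all the squares. The boundary map is injective on chains of
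squares of a planar grid, so $T$ has one tile in each square. For a set with one
tile in each square, the equation $\dd T=\mu-\lambda$ says that adjacent tiles agree
on their common side and that the outer sides are those of $\lambda$ and~$\mu$. This
means that $t$ is constant in each column, which defines a valuation, and that $s$
goes from $0$ to~$1$ along each row. The latter says that the valuation satisfies
each clause.
\end{proof}

\paragraph{The complex}
Let $P$ be obtained from~\eqref{eq:example} by deleting $a_2$ and adding the above
generators, with $x=(0,0)$ and $y=(m,r)$. The target of $\alpha,\alpha'$
becomes~$\lambda$, and the source of $\beta,\beta'$ becomes~$\mu$. The generators
$\Phi$ and $\Psi$ are kept. This takes polynomial time.

Every $2$-generator joins two parallel paths, and the source and target of $\Phi$
and $\Psi$ are parallel $0$-composites of two $2$-generators. This gives (T0), (T2),
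(P1) and~(P2). The graph of $1$-generators is acyclic. The relation $\tl$ strictly
increases $j-i$ on tiles, the generators $\alpha,\alpha',\gamma,\gamma'$ have no
predecessor, and $\beta,\beta',\delta,\delta'$ have no successor. As $\tl$ is empty
on~$P_3$, we get~(T1).

Coordinates never decrease along a path of the grid, which gives (P3) for tiles.
For the other $2$-generators, one side is a single edge, so (P3) follows from
acyclicity. The four faces of~$\Phi$ are pairwise unrelated by~$\tl$, and so are
those of~$\Psi$. This gives (P3) for $\Phi$ and~$\Psi$, as well as (P4) and (T3) for
$k=2$. For $k=1$, these two axioms hold because the sets involved are paths in an
acyclic graph. So $P$ is a parity complex which satisfies (T0) to~(T3).

\paragraph{Correctness}
By Theorem~\ref{thm:acyclic} and the remark on low dimensions in
Section~\ref{ssec:examples}, $P$ has the freeness property if and only if it is
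torsion-free, and this fails if and only if two atoms are in torsion for $k=2$.

Suppose that there is such a torsion with respect to a $2$-cell~$M$. Since $M_2$ is
fork-free, the two atoms are those of $\Phi$ and~$\Psi$ in some order. Moreover,
$M_2$ consists of a set $T$ of tiles and of one element of each of the pairs
$\set{\alpha,\alpha'},\dots,\set{\delta,\delta'}$. The generators $a_1,b_1$ have no
producer and $a_3,b_3$ have no consumer, so $M$ goes from the path $a_1b_1$ to the
path $a_3b_3$. The equation $\dd M_2=M_{1,+}-M_{1,-}$ then reads
$\dd T=\mu-\lambda$. By Lemma~\ref{lem:tiles}, the formula is satisfiable.

Conversely, let $T$ be a set of tiles with $\dd T=\mu-\lambda$. The table $M$ from
$a_1b_1$ to $a_3b_3$ with $M_2=T\cup\set{\alpha',\beta,\gamma,\delta'}$ is a cell by
Proposition~\ref{prop:campbell}. If $\tau$ is the tile of~$T$ in the square $(1,1)$,
then $\alpha'\tl_{M_2}\tau\tl_{M_2}\beta$ and $\gamma\tl_{M_2}\delta'$. So
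$\langle\Phi\rangle$ and $\langle\Psi\rangle$ are in torsion with respect to~$M$.

Hence each of the two properties holds for~$P$ exactly when the formula is
unsatisfiable. This ends the proof of Theorem~\ref{thm:conp}.

\end{document}
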